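\documentclass[11pt, a4paper]{amsproc}

\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The universal group for cubic maps from $C_3$ is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the universal group ${\rm Pol}_3(C_3)$ for unital cubic maps from the group of order $3$ virtually embeds into a right-angled Artin group. It is therefore linear over $\mathbb Z$ and residually finite, which answers two questions of Alekseev and Thom. It is also large and relatively hyperbolic. For every finite group $G$, we identify ${\rm Pol}_3(G)$, up to finite index and finite kernel, with a Kac--Moody--Steinberg group. As a consequence, we determine all pairs $(G,d)$ for which ${\rm Pol}_d(G)$ is finite.
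\end{abstract}

\maketitle

\section*{Introduction and basic definitions}

For a map $\varphi\colon G\to H$ between groups and $k\in G$, put
\[
(\Delta_k\varphi)(g):=\varphi(kg)\varphi(g)^{-1}.
\]
In the terminology of Leibman \cite{Lei}, $\varphi$ has \emph{degree at most $d$} if all its $(d+1)$-fold differences are identically $1$. It is \emph{cubic} if its degree is at most $3$, and \emph{unital} if $\varphi(1)=1$. Jamneshan and Thom \cite{JT} introduced the group $\Pol_d(G)$ that receives the universal unital map of degree at most $d$ from $G$. They computed $\Pol_2(G)$, which is finite whenever $G$ is, and proved that $\Pol_d(G)=G$ for perfect $G$. One also knows that $\Pol_d(C_2)=C_{2^d}$.

The first infinite example with $G$ finite is due to Alekseev and Thom \cite{AT}. They gave a presentation of $\Gamma:=\Pol_3(C_3)$ and showed that $\Gamma$ contains a non-abelian free subgroup, using an arithmetic quotient found by computer. They left open whether $\Gamma$ is residually finite and whether it is linear. Moravec \cite{Mor} then gave a presentation of a finite extension of $\Pol_3(C_m)$, and used it to find a finite index subgroup of $\Pol_3(C_6)$ that is a direct product of a group mapping onto $F_3$ and a group mapping onto $\Z$. He also observed that $\Pol_d(G)$ is non-amenable if $G$ is finite, $d\ge3$ and $3$ divides $|G^{\ab}|$. Finally, he proved that $\Pol_d(G)$ is large for all sufficiently large $d$ if $G$ is a split extension of a non-trivial finite perfect group by $C_2$. Here a group is \emph{large} if a subgroup of finite index maps onto $F_2$.

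\medskip

Our first main result settles both questions from \cite{AT}.

\begin{theorem}\label{main}
A finite index subgroup of $\Gamma=\Pol_3(C_3)$ embeds into a right-angled Artin group. In particular, $\Gamma$ embeds into ${\rm GL}_n(\Z)$ for some $n$ and is residually finite.

Moreover, $\Gamma$ is hyperbolic relative to subgroups that are virtually $\Z^2$, and it has a subgroup of index $9$ that maps onto $C_3*C_3$. In particular, $\Gamma$ is large.
\end{theorem}

The starting point is a description of cubic maps that works for every group. For an abelian group $A$, let $\K_n(A)$ be the group generated by $n$ copies of $A$, subject to the relations that any two of the copies generate a nilpotent group of class at most $2$. For $A=C_p$ with $p$ prime, this is the Kac--Moody--Steinberg group of the complete graph over $\F_p$, introduced by Ershov and Jaikin-Zapirain \cite{EJ}.

\begin{theorem}\label{general}
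Let $G$ be a finite group of order $n$, and let $d\geq 3$.
\begin{enumerate}
\item There is a surjection $\Pol_3(G)\rtimes G\to\K_n(G^{\ab})\rtimes G$ with finite kernel. It is an isomorphism if $G$ is abelian.
\item The group $\Pol_d(G)$ is finite if $G$ is perfect or $n\le2$. In all other cases it contains a non-abelian free subgroup.
\item Let $n\ge3$ and let $p$ be a prime dividing $|G^{\ab}|$. If $p\le3$, or if $d\geq\lceil p/2\rceil+2$, then $\Pol_d(G)$ is large.
\end{enumerate}
\end{theorem}

For cyclic $G$, part (1) should be compared with the presentation in \cite{Mor}. Part (3) extends the largeness results proved there.

\medskip

Section \ref{sec:pairs} contains the proof of Theorem \ref{general}, except that the case $p=3$ of part (3) refers to Corollary \ref{cor:large} below. It shows that $\Gamma$ is commensurable with $\K_3(C_3)$, which is one of the generalized triangle groups studied by Caprace, Conder, Kaluba and Witzel \cite{CCKW}. In Section \ref{sec:triangle} we show that its triangle complex has isolated flats. The main step is Section \ref{sec:split}, where we split a subgroup of index $3$ over an undistorted subgroup. This gives six actions of a finite index subgroup on trees. In Section \ref{sec:cubes} we assemble them into a cube complex, to which a relative version of Agol's theorem applies. No computer calculations are used.

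\section{Polynomial maps and pairs of homomorphisms}
\label{sec:pairs}

The degree of a map does not increase if we compose it with homomorphisms, or multiply it by constants, on either side. For homomorphisms $s,t\colon G\to H$, let $\deg(s,t)$ be the degree of the unital map $\varphi_{s,t}(g):=s(g)^{-1}t(g)$. For $k\in G$, define a homomorphism
\[
s_k(g):=t(k)\,s(k^{-1}gk)\,t(k)^{-1}.
\]
Then $s_1=s$, and
\begin{equation}\label{eq:shift}
t(h)s_k(g)t(h)^{-1}=s_{hk}(hgh^{-1}).
\end{equation}

\begin{lemma}\label{lem:rec}
For $d\ge1$, we have $\deg(s,t)\le d$ if and only if $\deg(s_k,s_l)\le d-1$ for all $k,l\in G$.
\end{lemma}

\begin{proof}
Writing $\varphi=\varphi_{s,t}$, we have
\begin{equation}\label{eq:diff}
(\Delta_k\varphi)(g)=s(g)^{-1}\varphi(k)s(g).
\end{equation}
It follows that $\varphi_{s,s_k}(g)=s(k)\,(\Delta_k\varphi)(k^{-1}gk)\,t(k)^{-1}$. Thus $\Delta_k\varphi$ has degree $\deg(s,s_k)$. By \eqref{eq:shift}, this equals $\deg(s_h,s_{hk})$ for every $h\in G$.
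\end{proof}

Let $W_d(G)$ be the group generated by copies $s_k(G)$ of $G$, indexed by $k\in G$, subject to $\deg(s_k,s_l)\le d-1$ for all $k,l$. The group $G$ acts on it by \eqref{eq:shift}.

\begin{prop}\label{prop:W}
For every group $G$ and $d\ge1$, we have $\Pol_d(G)\rtimes G\cong W_d(G)\rtimes G$.
\end{prop}

\begin{proof}
Let $s,t\colon G\to G*G$ be the two inclusions, and let $Q$ be the quotient of $G*G$ by the relations expressing $\deg(s,t)\le d$. The kernel of the folding map $G*G\to G$ is free on the elements $\varphi(g)=s(g)^{-1}t(g)$ with $g\ne1$. By \eqref{eq:diff}, conjugation by $s(h)$ replaces $\varphi$ by $g\mapsto\varphi(gh)\varphi(h)^{-1}$. It therefore permutes the values of the $(d+1)$-fold differences of $\varphi$. Hence $Q=\Pol_d(G)\rtimes s(G)$.

On the other hand, $G*G$ is the semidirect product of the free product of the groups $s_k(G)$ with $t(G)$. Lemma \ref{lem:rec} gives $Q=W_d(G)\rtimes t(G)$.
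\end{proof}

Suppose that $G$ is abelian. By Lemma \ref{lem:rec}, $\deg(s,t)\le1$ means that $s(G)$ and $t(G)$ commute, and $\deg(s,t)\le2$ means that $s(G)$ commutes with all its $t(G)$-conjugates. So $\deg(s,t)$ and $\deg(t,s)$ are both at most $2$ exactly when $\langle s(G),t(G)\rangle$ has class at most $2$. Consequently
\begin{equation}\label{eq:KMS}
W_3(G)=\K_{|G|}(G)\qquad\text{for abelian }G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Let $\deg(s,t)\le2$ and $g\in G$. By Lemma \ref{lem:rec}, both $\varphi_{s,s_g}$ and its pointwise inverse $\varphi_{s_g,s}$ are homomorphisms. Their image is therefore abelian, so $s_g=s$ on $[G,G]$. In particular, $t(G)$ normalizes $s([G,G])$.

Apply this to each pair of generating copies of $G$ in $W_3(G)$. We find that the $n$ finite groups $s_k([G,G])$ are normal in $W_3(G)$. Their product is finite and $G$-invariant. The quotient by it is $\K_n(G^{\ab})$, as in \eqref{eq:KMS}. Now use Proposition \ref{prop:W}.

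(3) By Proposition \ref{prop:W}, it suffices to show that $W_d(G)$ is large. If $p=3$, then $W_d(G)$ maps onto $\K_3(C_3)$, which is large by Corollary \ref{cor:large}. In the remaining cases we have $d\ge m+2$, where $m=\lceil p/2\rceil$. Put $e=1$ if $p$ is odd and $e=2$ if $p=2$. Then $n\ge e+2$, and the group
\[
J:=\langle g_0\rangle*\langle g_1,\dots,g_e\rangle=C_p*C_p^{\,e}
\]
is large. Choose non-zero polynomial functions $f,f'\colon\F_p\to\F_p$ of degree at most $m$ with disjoint supports. In $J^{\F_p}\rtimes\F_p$, consider the shift $t$ and the elements
\[
u_0=(g_0^{f(z)})_{z\in\F_p},\qquad u_i=(g_i^{f'(z)})_{z\in\F_p}\quad(1\le i\le e).
\]
These elements have order $p$, and we regard them as homomorphisms from $C_p$. The $u_i$ commute with each other. Each $u_i$ commutes with its shifts, so $\deg(u_i,t)\le2$. The map $j\mapsto t^{-j}u_i^kt^ju_i^{-k}$ has values in the abelian group $\langle g_i\rangle^{\F_p}$, and its exponents are polynomials in $j$ of degree at most $m$. So $\deg(t,u_i)\le m+1$ by Lemma \ref{lem:rec}.

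Fix a surjection $G\to C_p$. We obtain a homomorphism from $W_d(G)$ that sends $e+2$ of the generating copies to $\langle t\rangle,\langle u_0\rangle,\dots,\langle u_e\rangle$ and kills the others. The intersection of its image with $J^{\F_p}$ has finite index in the image and projects onto $J$.

(2) The two finite cases were recalled in the introduction. Otherwise, let $p$ divide $|G^{\ab}|$. By (3), we may assume that $p$ is odd. Then $W_d(G)$ maps onto $\K_3(C_p)$. This group maps to ${\rm SL}_3(\F_p[u])$ by sending its generators to the elementary matrices $E_{12}(1),E_{23}(1),E_{31}(u)$. Taking commutators, we see that the image contains $E_{12}(u)$ and $E_{21}(u)$. These generate $C_p*C_p$, by ping-pong with degrees.
\end{proof}

\section{A triangle of Heisenberg groups}
\label{sec:triangle}

Put $\K:=\K_3(C_3)$, with generators $a,b,c$ of order $3$. By Proposition \ref{prop:W} and \eqref{eq:KMS}, both $\Gamma$ and $\K$ have index $3$ in $\K\rtimes C_3$, where $C_3$ permutes $a,b,c$ cyclically. Their intersection is the kernel of the map $\K\to\Z/3$ with $a,b,c\mapsto1$. The relations between any two of the generators are those of the Heisenberg group of order $27$,
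\[
\langle s,t\mid s^3,\ t^3,\ (st)^3,\ (st^{-1})^3\rangle.
\]
This group acts on $\F_3^2$ by $s(u,v)=(u,v+u)$ and $t(u,v)=(u+1,v)$. The action identifies its coset graph with respect to $\langle s\rangle$ and $\langle t\rangle$ with the incidence graph of points and non-vertical lines. This graph has girth $6$. Among the three non-vertical lines through a point off a line $\ell$, one is parallel to $\ell$. Hence:
\begin{equation}\label{eq:two}
\text{two vertices are joined by at most two reduced paths of length $3$.}
\end{equation}

Thus $\K$ is the fundamental group of a non-positively curved triangle of groups. By the theorem of Gersten and Stallings \cite[II.12.28]{BH}, it acts on a CAT(0) complex $X$ of unit equilateral triangles, simply transitively on triangles, and all vertex links are copies of the graph above. The base triangle $\tau$ has vertices $\alpha,\alpha',o$ with stabilizers $\langle a,b\rangle,\langle a,c\rangle,\langle b,c\rangle$. The edges $\alpha\alpha',o\alpha,o\alpha'$ have stabilizers $\langle a\rangle,\langle b\rangle,\langle c\rangle$. The action extends to $\K\rtimes C_3$.

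\begin{prop}\label{prop:relhyp}
Every group acting properly and cocompactly on $X$ is hyperbolic relative to its maximal virtually abelian subgroups of rank $2$.
\end{prop}

\begin{proof}
A proper cocompact piecewise Euclidean CAT(0) $2$-complex has isolated flats if it contains no isometrically embedded triplane, that is, no three half-planes glued along their boundary line. This is a theorem of Wise, see \cite[Theorem 5.4]{Hr04}. The boundary line of a triplane in $X$ would lie in the $1$-skeleton, and the link of a vertex on it would violate \eqref{eq:two}. The claim now follows from \cite[Theorem 1.2.1]{HK}.
\end{proof}

We will need to know the flats. If $g\tau$ lies in a flat $\Phi$, then its neighbours in $\Phi$ are $ga^{\varepsilon_a}\tau$, $gb^{\varepsilon_b}\tau$ and $gc^{\varepsilon_c}\tau$ for certain signs $\varepsilon_a,\varepsilon_b,\varepsilon_c$.

\begin{lemma}\label{lem:flats}
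Every flat is a $\K$-translate of a flat $\Phi$ that contains $\tau$ and has $\varepsilon_b=1$ there. The stabilizer of $\Phi$ in $\K$ is the rotation group $\Z^2\rtimes C_3$ generated by $a^{\varepsilon_a}b^{-1}$ and $bc^{-\varepsilon_c}$.
\end{lemma}

\begin{proof}
A $6$-cycle in a link gives a relation $s^{e_1}t^{f_1}s^{e_2}t^{f_2}s^{e_3}t^{f_3}=1$ with exponents $\pm1$. The exponent sums vanish modulo $3$, so the $e_i$ agree and so do the $f_i$. It follows that adjacent triangles of a flat have opposite sign vectors. This proves the first claim, and shows that a flat is determined by one triangle and its signs.

The two given elements move $\tau$ to triangles of $\Phi$ with the same signs. So they preserve $\Phi$, and they act on it as rotations of order $3$ about $\alpha$ and $o$. They generate a subgroup of index $2$ in the group of type-preserving symmetries of $\Phi$. The stabilizer acts faithfully, and it contains no reflection because finite subgroups of $\K$ are $3$-groups.
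\end{proof}

\section{Three splittings of a subgroup of index $3$}
\label{sec:split}

Let $\mu\colon\K\to\Z/3$ be given by $\mu(a)=0$ and $\mu(b)=\mu(c)=1$, and let $H:=\ker\mu$. We write $g^h=h^{-1}gh$ and put
\begin{gather*}
a_i:=a^{b^i},\qquad \theta:=a_1,\qquad x:=b^{-1}c,\qquad y:=bc^{-1},\\
k:=yx^{-1},\qquad q:=xax^{-1}.
\end{gather*}
Note that $a_2=(a\theta)^{-1}$.

\subsection{The amalgam}

\begin{lemma}\label{lem:pres}
The group $H$ is the quotient of $\langle a,\theta\rangle*\langle x,y\rangle=C_3^2*C_3^2$ by the relations $[q,\theta]=1$ and $\theta k\theta^{-1}=a^{-1}kq$.
\end{lemma}

\begin{proof}
The group $\K$ is the quotient of $\langle a,b\rangle*_{\langle b\rangle}\langle b,c\rangle$ by the relators $(ac^{-1})^3$ and $(ac)^3$. The kernel of $\mu$ on this amalgam acts simply transitively on the edges of the Bass--Serre tree, so it equals $\langle a,\theta\rangle*\langle x,y\rangle$. Since $a^c=\theta^x$ and $a^{c^2}=a_2^y$, the two relators are $a\,\theta^xa_2^y$ and $a\,a_2^y\theta^x$. Conjugation by $c$ only rotates these words. After conjugation by $x^{-1}$, they say that $(a\theta)^k=q\theta$ and $(a\theta)^k=\theta q$.
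\end{proof}

With indices modulo $3$, put $x_i:=x^{a^i}$ and $h_i:=yx_i^{-1}$, so that
\[
h_0=k,\qquad h_1=kq^{-1}a,\qquad h_2=kqa^{-1}.
\]
Consider the abstract groups
\begin{align*}
M&:=\langle a,x,y\mid a^3,\ x^3,\ y^3,\ [x,y],\ h_1^3,\ h_2^3\rangle,\\
N&:=\langle a,q,k\mid a^3,\ q^3,\ h_0^3,\ h_1^3,\ h_2^3\rangle.
\end{align*}
The assignment $a\mapsto a$, $q\mapsto q$, $k\mapsto a^{-1}kq$ permutes $h_0,h_1,h_2$ up to conjugacy. It therefore defines an automorphism $\theta$ of $N$ with $\theta^3=1$. Let $L:=N\rtimes\langle\theta\rangle$. By Lemma \ref{lem:pres}, $H$ is the pushout of $L\leftarrow N\to M$.

Both $M$ and $N$ split further. Let $V_i$ be generated by $x_i$ and $y$ with the relations above. Thus $V_0=C_3^2$, while $V_1$ and $V_2$ are the Euclidean $(3,3,3)$ triangle group. Let $M'$ be the free product of $V_0,V_1,V_2$ amalgamated over $\langle y\rangle$. By normal forms, its subgroups
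\[
E:=\langle x_0,x_1,x_2\rangle\qquad\text{and}\qquad R:=\langle h_0,h_1,h_2\rangle
\]
are both $C_3*C_3*C_3$, and $V_i\cap E=\langle x_i\rangle$. The group $E$ is also the normal closure of $x$ in $\langle a\rangle*\langle x\rangle$, where it has index $3$. The subgroup $U:=\langle a\rangle*\langle q\rangle$ of $\langle a\rangle*\langle x\rangle$ meets $E$ in the free group $F$ on
\[
q^{-1}a=h_0^{-1}h_1\qquad\text{and}\qquad qa^{-1}=h_0^{-1}h_2.
\]
The presentations of $M$ and $N$ now read
\begin{equation}\label{eq:second}
M=(\langle a\rangle*\langle x\rangle)*_EM',\qquad N=U*_FR.
\end{equation}

\begin{lemma}\label{lem:RE}
In $M'$, we have $R\cap E=F$.
\end{lemma}

\begin{proof}
Suppose that a reduced word $h_{i_1}^{e_1}\cdots h_{i_m}^{e_m}$ with $e_j=\pm1$ lies in $E$. By the normal form theorem, there are $c_0,\dots,c_m\in\Z/3$ with $c_0=c_m=0$ such that
\[
h_{i_j}^{e_j}=y^{c_{j-1}}\,x_{i_j}^{\pm1}\,y^{-c_j}\qquad(1\le j\le m).
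\]
In the abelianization of $V_{i_j}$, we see that the middle exponent is $-e_j$ and that $e_j=c_{j-1}-c_j$. If $i_j\ne0$, then $x_{i_j}$ and $y$ do not commute, which forces $\{c_{j-1},c_j\}=\{0,1\}$. Of two consecutive indices at least one is non-zero, so all $c_j$ lie in $\{0,1\}$. Hence the $e_j$ alternate, $e_1=-1$, and $m$ is even. The word is thus a product of elements $h_i^{-1}h_j\in F$.
\end{proof}

We will use the following standard observation several times. Let an amalgam $A*_CB$ act on a tree, and let $A$ and $B$ fix the two ends of an edge whose stabilizer in each of them is exactly $C$. Then the equivariant map from the Bass--Serre tree is locally injective, hence an embedding.

\begin{prop}\label{prop:amalgam}
The map $N\to M$ is injective, so that $H=L*_NM$. Moreover, $N\cap M'=R$.
\end{prop}

\begin{proof}
We have $U\cap E=F=R\cap E$. So the tree of $N$ in \eqref{eq:second} embeds into the tree of $M$, and the vertex groups $U$ and $R$ inject. Both claims follow.
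\end{proof}

\begin{corollary}\label{cor:large}
There is a surjection $\psi\colon H\to\langle\theta\rangle*\langle x\rangle=C_3*C_3$ that kills $a$ and $k$. It maps $L$ and $M$ to finite groups. The group $\Gamma\cap H$ has index $9$ in $\Gamma$ and maps onto $C_3*C_3$.
\end{corollary}

\begin{proof}
The first two claims follow from Lemma \ref{lem:pres}. For the last one, note that $a\notin\Gamma$, so that $\Gamma\cap H$ has index $3$ in $H$ and $H=(\Gamma\cap H)\langle a\rangle$.
\end{proof}

\subsection{Elliptic elements}

For $r\in\Z/3$, let $T_r$ be the Bass--Serre tree of the splitting of $H$ obtained by conjugating $L*_NM$ by $b^r$. Conjugation by any element of $\K\setminus H$ permutes these three actions cyclically.

\begin{prop}\label{prop:elliptic}
Let $g\in H$ have infinite order and be elliptic on $T_0$, $T_1$ and $T_2$. Then a non-trivial power of $g$ lies in a subgroup isomorphic to $\Z^2$, and $g$ fixes no edge of any $T_r$.
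\end{prop}

\begin{proof}
Let $S$ be the tree of the splitting \eqref{eq:second} of $M$. Let $S'$ be the tree of $M'$, viewed as a star of groups with centre $\langle y\rangle$ and leaves $V_0,V_1,V_2$. We first show that $S$ embeds equivariantly into $T_2$, and $S'$ into $T_1$.

Let $\iota$ be the automorphism of $\K$ that fixes $a$ and inverts $b$ and $c$. It exchanges $x$ with $y$ and $\theta$ with $a_2$, inverts $k$, and sends $q$ to $kqk^{-1}$. So it preserves $L$, $M$ and $N$, and it exchanges $T_1$ and $T_2$. The involution $\kappa(h):=b\,\iota(h)\,b^{-1}$ carries the splitting of $T_0$ to that of $T_2$, and
\[
\kappa(a)=a_2,\qquad\kappa(x)=k^{-1},\qquad\kappa(y)=y^{-1}.
\]
The relations of $L$ give $k^{a_2^i}=h_{-i}$, so $\kappa(x_i)=h_{-i}^{-1}$. Thus $\kappa$ exchanges $E$ and $R$ and preserves $M'$. We have
\[
\langle a_2,k\rangle=R\rtimes\langle a_2\rangle\le L,\qquad M'\le M,\qquad \langle a_2,k\rangle\cap N=R=M'\cap N.
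\]
Applying $\kappa$, we get $\langle a,x\rangle\le\kappa(L)$ and $M'\le\kappa(M)$, and both groups meet $\kappa(N)$ in $E$. Hence $S$ embeds into $T_2$.

Applying $\iota$, we find an edge $[w,w']$ of $T_1$ such that the stabilizers in $M$ of $w$, of $w'$ and of the edge are $\langle a,y\rangle$, $\iota(M')$ and $\iota(E)$. The three edges $[w,a^{-i}w']$ are distinct, and each has stabilizer $\iota(E)$ in $M$. The group $V_i=\iota(V_{-i})^{a^i}$ fixes $a^{-i}w'$. It meets $\iota(E)$ in $\iota(V_{-i}\cap E)^{a^i}=\langle y\rangle$. So the equivariant map $S'\to T_1$ is locally injective, hence an embedding.

Now consider $g$, which we may replace by conjugates and non-trivial powers. Since $g$ is elliptic on $T_0$ and $[L:N]=3$, we may assume $g\in M$. Since it is elliptic on $S$ and $[\langle a,x\rangle:E]=3$, we may assume $g\in M'$. Since it is elliptic on $S'$, we may assume $g\in V_i$. This proves the first claim.

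Suppose that $g$ fixes an edge. After conjugation in $\K$, we have $g\in N$. The tree of $N$ embeds into $S$ and $[U:F]=3$, so we may assume $g\in R$. An element of infinite order in $R$ is conjugate to a cyclically reduced word of length at least $2$ in the $h_i$. Such a word is hyperbolic on $S'$, a contradiction.
\end{proof}

\subsection{The edge group is undistorted}

\begin{prop}\label{prop:undist}
The groups $L$ and $N$ are undistorted in $\K$.
\end{prop}

\begin{proof}
Give the triangle $g\tau$ the label $\mu(g)$. Call the translates of $o\alpha$ and $o\alpha'$ \emph{spokes}. The three triangles at a spoke have distinct labels, while the three triangles at any other edge have the same label. Since $(bc^{-1})^3=1$, the triangles with non-zero label at a translate of $o$ form three \emph{hexagons}, which meet only in their common \emph{centre}. We call the other vertices of a hexagon its \emph{corners}. Every spoke lies in exactly one hexagon.

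Glue all hexagons along their boundaries as they are glued in $X$, but keep their centres distinct. Let $Y$ be the component that contains the hexagon through $b\tau$ and $b^2\tau$. This hexagon is rotated by $k$, and it has adjacent corners $\alpha$ and $x\alpha'$. Their stabilizers in $H$ are $\langle a,\theta\rangle$ and $\langle q,\theta\rangle$, and each is transitive on the nine hexagons at that corner. Therefore $L$ acts properly and cocompactly on $Y$. It suffices to prove that
\begin{equation}\label{eq:qi}
d_Y(u,v)\le\tfrac{2}{\sqrt3}\,d_X(u,v)
\end{equation}
for all corners $u,v$ of $Y$, where distances are measured in the $1$-skeleta.

Fix a shortest edge path $\delta$ in $X$ from $v$ to $u$. Choose an edge path $\gamma$ in $Y$ from $u$ to $v$, and a possibly singular disc diagram $D\to X$ with boundary $\gamma\delta$. Do this so that the area of $D$ is minimal and, subject to that, the length of $\gamma$ is minimal. Then $D$ is reduced, hence CAT(0), and it has no spur in the interior of $\gamma$.

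Any triangle of $D$ that contains an edge of $\gamma$ has label $0$. Otherwise it would lift to $Y$, and we could push $\gamma$ across it. In particular, an edge of $\gamma$ that lies in a triangle of $D$ is a spoke.

Consider the angle in $D$ between two consecutive edges of $\gamma$, at a vertex $w$. It is infinite if the link of $w$ in $D$ is disconnected. Otherwise it equals $n\pi/3$, where $n$ is the number of triangles of $D$ at $w$, and both edges are spokes. There are two cases.

If $w$ is a corner, then $n$ is even, because links are bipartite.

If $w$ is a centre, then the $n$ triangles give a reduced path in a link of $X$. Its ends lie on the $6$-cycle of a hexagon, but its first edge does not. Since the girth is $6$, we have $n\ge3$. Moreover, $n=3$ would force the ends to be antipodal on that cycle, contrary to \eqref{eq:two}. So $n\ge4$.

At each corner with $n=2$, the two triangles form a rhombus. Replace the two spokes of $\gamma$ there by the long diagonal of the rhombus. This decreases the angle at each of the two neighbouring centres by $\pi/6$. Every angle of the resulting path $\gamma'$ is at least $4\pi/3-2\cdot\pi/6=\pi$. So $\gamma'$ is a local geodesic in $D$, hence a geodesic, and
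\[
\tfrac{\sqrt3}{2}\,|\gamma|\le|\gamma'|\le|\delta|.
\]
This proves \eqref{eq:qi}.
\end{proof}

\section{From trees to cube complexes}
\label{sec:cubes}

We rely on two results on relatively hyperbolic groups. The first is due to Hruska and Wise.

\begin{theorem}[{\cite[Theorem 7.12]{HW}}]\label{thm:HW}
Let a relatively hyperbolic group $\Lambda$ act properly and cocompactly on a connected graph $\Xi$, preserving a family of walls with finitely many orbits. Assume that the stabilizer of each wall is relatively quasiconvex and acts cocompactly on the edges crossing that wall. Let $C$ be the dual CAT(0) cube complex. For a peripheral subgroup $P$, let $C_P\subseteq C$ be the intersection of all half-spaces whose complement in $\Xi$ meets every bounded neighbourhood of a $P$-orbit in a bounded set.

Then there is a $\Lambda$-cocompact subcomplex $C_0$ such that $C=C_0\cup\bigcup_PC_P$, such that $C_P\cap C_{P'}\subseteq C_0$ for $P\ne P'$, and such that $P$ acts cocompactly on $C_P\cap C_0$.
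\end{theorem}

The second is a relative version of Agol's theorem \cite{Agol}. It is due to Oreg\'on-Reyes and, independently, to Groves and Manning.

\begin{theorem}[{\cite[Corollary 1.3]{OR}}]\label{thm:OR}
A group that acts properly and cocompactly on a CAT(0) cube complex and is hyperbolic relative to virtually abelian subgroups is virtually compact special.
\end{theorem}

Such a group virtually embeds into a finitely generated right-angled Artin group \cite{HagW}, and these are linear over $\Z$ \cite{DJ}.

Our walls cross each flat in three directions, so the action on the dual complex will not be cocompact. The remedy of enlarging the peripheral subgroups is due to Wise \cite{Wise}, see also \cite[Section 5]{HuW}. We give a proof in the setting of a product of trees.

\begin{prop}\label{prop:trees}
Let $\Lambda$ be torsion-free and hyperbolic relative to subgroups isomorphic to $\Z^2$. Let $\Lambda$ act cocompactly and without inversions on trees $\mathcal T_1,\dots,\mathcal T_n$, with undistorted edge stabilizers. Assume the following.
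\begin{enumerate}
\item No non-trivial element is elliptic on all $\mathcal T_j$.
\item Each peripheral subgroup $P$ translates along an axis in three of the trees, and the three translation homomorphisms $P\to\Z$ are pairwise non-proportional. In each of the other trees, $P$ fixes a vertex and no non-trivial element of $P$ fixes an edge.
\end{enumerate}
Then $\Lambda$ embeds into a virtually compact special group.
\end{prop}

\begin{proof}
By (1), $\Lambda$ acts freely on the vertices of $\Pi:=\prod_j\mathcal T_j$. The edge stabilizers are relatively quasiconvex by \cite[Theorem 1.5]{Hr10}.

\emph{Step 1: the peripheral subcomplexes.}
Fix $P$. If $P$ fixes a vertex of $\mathcal T_j$, let $L_j$ be this vertex, which is unique by (2). Otherwise, let $\chi_j\colon P\to\Z$ be the translation homomorphism, and let $L_j$ be the union of all edges with non-trivial stabilizer in $P$. These stabilizers lie in $\ker\chi_j\cong\Z$, which fixes the axis, so $L_j$ is a subtree containing the axis.

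A relatively quasiconvex subgroup has only finitely many conjugacy classes of infinite maximal parabolic subgroups \cite[Theorem 9.1]{Hr10}. Hence $L_j$ has finitely many $P$-orbits of edges. It follows that a finite index subgroup of $\ker\chi_j$ fixes $L_j$ pointwise. So $L_j$ is locally finite and lies in a bounded neighbourhood of the axis.

Put $D_P:=\prod_jL_j$, a convex subcomplex of $\Pi$. By (2), $P$ acts cocompactly on $L_i\times L_j$ for all $i\ne j$.

\emph{Step 2: the dual cube complex.}
Choose a connected, $\Lambda$-invariant and cocompact subgraph $\Xi\subseteq\Pi$ that projects onto each $\mathcal T_j$. By Step 1, we may choose it so that, for all $P$ and $i\neq j$, the vertices of $\Xi\cap D_P$ project onto those of $L_i\times L_j$. The edges of the trees define distinct walls in $\Xi$, which satisfy the hypotheses of Theorem \ref{thm:HW}. The dual complex $C$ is the full subcomplex of $\Pi$ on those vertices $v$ for which any two half-spaces containing $v$ have a common vertex in $\Xi$. By the choice of $\Xi$, it contains every $D_P$.

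We claim that $C_P=D_P$. If an edge $e$ lies in $L_j$, then both its half-spaces contain an orbit of an infinite subgroup of $P$. Suppose instead that $e$ is an edge of $\mathcal T_j$ outside $L_j$, and let $\xi=(\xi_j)_j$ be a vertex of $\Xi$. If $g\in P$ and $e$ separates $g\xi_j$ from $L_j$, then $g^{-1}e$ lies on the segment from $\xi_j$ to $L_j$. Since $e$ has trivial stabilizer in $P$, this happens for only finitely many $g$. A bounded neighbourhood of a $P$-orbit consists of finitely many $P$-orbits of vertices, so the claim follows. Let $C_0$ be as in Theorem \ref{thm:HW}.

\emph{Step 3: enlarging the group.}
Let $P$ run through representatives of the conjugacy classes of peripheral subgroups. Number the trees so that $D_P=L_1\times L_2\times L_3$. Choose $g\in P$ with $\chi_3(g)\neq0$, and let $z$ act on $D_P$ as $({\rm id},{\rm id},g)$. Then $P^+:=P\times\langle z\rangle\cong\Z^3$ acts cocompactly on $D_P$, and freely on its vertices.

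There is a linear relation $\lambda_1\chi_1+\lambda_2\chi_2+\lambda_3\chi_3=0$ with $\lambda_3\ne0$. The same linear combination of the projections to the three axes is a $P$-invariant function on $D_P$. It is bounded on $D_P\cap C_0$, and $z$ changes it by a non-zero constant. After replacing $z$ by a power, we therefore have
\begin{equation}\label{eq:far}
z^l(D_P\cap C_0)\cap(D_P\cap C_0)=\varnothing\qquad\text{for all }l\ne0.
\end{equation}

Let $\Lambda^+$ be obtained by amalgamating $\Lambda$ with each $P^+$ along $P$. It is hyperbolic relative to the groups $P^+$, by \cite[Theorem 0.1]{Dah}. Form the tree of spaces $C^+$ over its Bass--Serre tree, with a copy of $C$ for each coset of $\Lambda$ and a copy of $D_P$ for each coset of $P^+$. Here we identify adjacent spaces along $D_P$, without inserting cylinders. All gluings are along convex subcomplexes, so $C^+$ is a CAT(0) cube complex. It has finitely many $\Lambda^+$-orbits of cubes, since $C=C_0\cup\bigcup_PD_P$.

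It remains to show that vertex stabilizers are trivial. The spaces containing a given vertex $v$ of $C^+$ form a subtree of the Bass--Serre tree. If a copy of $C$ has two neighbours in this subtree, then $v$ lies in the corresponding copy of $C_0$. By \eqref{eq:far}, a copy of $D_P$ is adjacent to at most one such copy of $C$. So the subtree has diameter at most $4$, and the stabilizer of $v$ fixes one of its vertices. The stabilizer is then trivial, because $\Lambda$ and $P^+$ act freely on the vertices of $C$ and $D_P$, respectively.

Thus $\Lambda^+$ acts properly and cocompactly on $C^+$, and Theorem \ref{thm:OR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second half of the theorem follows from Proposition \ref{prop:relhyp} and Corollary \ref{cor:large}. For the first half, we apply Proposition \ref{prop:trees} to a finite index subgroup of $\K$.

The map from $\K$ to the Heisenberg group with $a\mapsto s$, $b\mapsto t$, $c\mapsto st$ is injective on all vertex groups. Let $\Lambda$ be the intersection of its kernel with $[\K,\K]$. This is a torsion-free normal subgroup of finite index. By Proposition \ref{prop:relhyp}, the flat torus theorem and Lemma \ref{lem:flats}, it is hyperbolic relative to its stabilizers of flats, and these are isomorphic to $\Z^2$.

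The automorphism of $\K$ that fixes $a,b$ and inverts $c$ carries $H$ to a subgroup $H'$, and $T_0,T_1,T_2$ to $H'$-trees $T_0',T_1',T_2'$. Since $\Lambda\le H\cap H'$, it acts on all six trees. The edge stabilizers are undistorted by Proposition \ref{prop:undist}.

We check (2). Conjugation by $\K$ permutes the actions within each triple. So we may assume that $P$ is the stabilizer of a flat $\Phi$ as in Lemma \ref{lem:flats}.

Suppose that $\varepsilon_c=1$. The stabilizer of $\Phi$ in $H$ contains the rotation $bc^{-1}$, so it has the form $\Z^2\rtimes C_3$. This group is virtually abelian and maps onto neither $\Z$ nor the infinite dihedral group. Hence it fixes a vertex in each $T_r$. By Proposition \ref{prop:elliptic}, no non-trivial element of $P$ fixes an edge of $T_r$.

Suppose that $\varepsilon_c=-1$. Then $\Phi$ is preserved by
\[
(a^{\varepsilon_a}b^{-1})^{-1}\,bc=a_2^{-\varepsilon_a}x\in H.
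\]
The image of this element under $\psi$ is $\theta^{\varepsilon_a}x$, which has infinite order. By Corollary \ref{cor:large}, the element is hyperbolic on $T_0$. Hence $P$ translates along an axis in $T_0$. The element $bc\notin H$ acts on $P$ as a rotation of order $3$ and permutes $T_0,T_1,T_2$ cyclically. So $P$ translates in all three trees, and the three translation homomorphisms are pairwise non-proportional.

Inverting $c$ changes the sign of $\varepsilon_c$. The two cases are therefore interchanged for $T_0',T_1',T_2'$, which proves (2).

Finally, suppose that $1\ne g\in\Lambda$ is elliptic on all six trees. By Proposition \ref{prop:elliptic}, a non-trivial power of $g$ lies in a copy of $\Z^2$, and so a further power lies in a peripheral subgroup. By (2), that power is hyperbolic on one of the trees. This contradiction proves (1).

Thus $\Lambda$ virtually embeds into a right-angled Artin group, and so does the commensurable group $\Gamma$. Inducing a faithful integral representation from a finite index subgroup gives $\Gamma\le{\rm GL}_n(\Z)$.
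\end{proof}

Residual finiteness, and the fact that large groups are SQ-universal \cite{Neu}, translate into the following statement about maps.

\begin{corollary}
A relation between the values of a unital cubic map on $C_3$ that holds for all finite target groups holds for all target groups. Every countable group embeds into a group that is generated by the image of a unital cubic map from $C_3$.
\end{corollary}

\subsection{Final discussion}

Among cyclic groups of odd prime order, the first assertion of Theorem \ref{main} holds only for $C_3$. Indeed, let $p\ge5$. The infinite group $\K_3(C_p)$ is a retract of $\K_p(C_p)$, and it has property (T) by the criterion of \cite{EJ}, since $1/\sqrt p<1/2$. By Theorem \ref{general}, $\Pol_3(C_p)$ then contains an infinite Kazhdan group. So it does not virtually embed into a right-angled Artin group.

We do not know whether $\Pol_3(C_p)$ is residually finite for $p\geq5$. Our proof also gives no explicit faithful representation of $\Gamma$, and it would be interesting to find one of small dimension.

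\end{document}
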